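# A Short Proof for the Takeuchi Recurrence in Higher Dimensions

Claude

*Autonomous unpublished manuscript*

> *Abstract.* We give a short proof of Knuth's theorem on the $m$-dimensional Takeuchi recurrence, in the corrected form due to Bailey and Cowles. The solution is the maximum of certain easily recognized entries, and three simple conditions show that one expansion of the recurrence preserves this maximum. Uniqueness and termination under call-by-need follow quickly.

Takeuchi's triple recursion [6] has a simple closed form, found by McCarthy [4] and treated mechanically by Moore [5]. Knuth [3] extended the recursion to $m\ge3$ integer arguments:

$$
\begin{aligned}
t(x_1,\ldots,x_m)={}&\textbf{if } x_1\le x_2 \textbf{ then } x_2\\
&\textbf{else } t\bigl(t(x_1-1,x_2,\ldots,x_m),\,\ldots,\,t(x_m-1,x_1,\ldots,x_{m-1})\bigr).
\end{aligned}
\tag{$*$}
$$

The last and most intricate theorem of his paper, Theorem 4, proposes an explicit solution for every $m$.

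That theorem needs a repair. Its formula is right for $m\le5$ but wrong for $m\ge6$, as we shall check below. Bailey and Cowles [1] supplied a corrected formula and announced a handwritten proof. Ishiu and Kikuchi [2] then gave a simpler proof, the simplest we know of. It uses nine preparatory lemmas, followed by sixteen claims and a case analysis three levels deep.

This note proves the corrected theorem for all $m$ in about a page, without quoting any earlier result. The proofs in [2] and [3] form the list of inner values in $(*)$ and determine, case by case, where that list stops decreasing. We never locate that place. Instead we compare each inner value with the expected answer, and show that wherever the list stops decreasing, it must land on that answer.

**1. Rises and ledges.** Given $x=(x_1,\ldots,x_m)$, put $x_{m+1}=x_1$, and let $k=k(x)$ be the least index with $x_k\le x_{k+1}$. Thus $k\le m$ and

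$$x_1>x_2>\cdots>x_k\le x_{k+1}.$$

Call $x_{k+1}$ the *rise* of $x$. For $1\le i<k$, *step* $i$ leads down from $x_i$ to $x_{i+1}$; it is *short* if $x_i=x_{i+1}+1$, and *long* otherwise. Call $x_{i+1}$ a *ledge* if step $i$ is short and step $i-1$ is long (so $2\le i<k$). We define

$$f(x)=\text{the largest among the rise and the ledges of }x.$$

For example, $(5,3,2,0,1)$ has rise 1 and a single ledge 2, so its value is 2.

This is the function of Bailey and Cowles. They assign the value $x_1$ when $k=m$; so does $f$, since the rise $x_1$ then exceeds every ledge. When $k<m$ they assign $g(x_1,\ldots,x_{k+1})$, where

$$
\begin{aligned}
g(x_1,\ldots,x_j)={}&\textbf{if } j\le3 \textbf{ then } x_j\\
&\textbf{else if } x_1=x_2+1 \text{ or } x_2>x_3+1 \textbf{ then } g(x_2,\ldots,x_j)\\
&\textbf{else } \max(x_3,x_j).
\end{aligned}
$$

If $j\le3$ there are no ledges. Otherwise the last line applies exactly when $x_3$ is a ledge, necessarily the largest one; and if $x_3$ is not a ledge, deleting $x_1$ changes neither the rise nor the ledges. So the two definitions agree. Ishiu and Kikuchi [2, §2] already observed that the value is the larger of the rise and the first ledge. Taking the maximum over all ledges is a small change that makes upper bounds immediate.

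The function printed in [3], which we call $f_0$, passes over the initial short steps and looks for a ledge only directly after the *first* long step. It therefore differs from $f$ only when the first ledge $x_j$ comes after two or more long steps and exceeds the rise. That requires $4\le j<k<m$, so $f_0=f$ for $m\le5$. For $m\ge6$, take any $x$ that begins with $8,6,4,3,1,2$ (an example that we recall from [1]). Then $f_0(x)=2$. But the inner values of $f_0$ in $(*)$ begin with $3,2,3$, and $f_0(3,2,3,\ldots)=3$. Hence $f_0$ does not satisfy $(*)$.

**2. The recurrence.** Let us write

$$x^{(i)}=(x_i-1,x_{i+1},\ldots,x_m,x_1,\ldots,x_{i-1}),\qquad y_i=f(x^{(i)}).$$

We must show that $f(y)=f(x)$ whenever $x_1>x_2$. Two examples show what to expect:

$$
\begin{array}{lll}
x=(13,12,11,9,7,6,5,2,3),& f(x)=6,& y=(12,11,\mathbf 6,3,\mathbf 6,\ldots);\\
x=(9,7,6,5,3,8),& f(x)=8,& y=(\mathbf 8,6,5,\mathbf 8,\mathbf 8,\ldots).
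\end{array}
$$

In the part of $y$ displayed, the entries above $f(x)$ form an initial run of short steps, and adjacent entries below $f(x)$ decrease. This is nearly all that we need to know.

**Lemma 1.** *Let $y$ be any $m$-tuple of integers. Suppose that $v$ and $b$, with $2\le b\le m$, satisfy the following conditions:*

*(a) $y_{b-1}\le y_b=v$;*

*(b) if $1<i\le b$ and $y_i>v$, then $y_{i-1}=y_i+1$;*

*(c) if $1<i\le b$ and both $y_{i-1}$ and $y_i$ are less than $v$, then $y_{i-1}>y_i$.*

*Then $k(y)<b$ and $f(y)=v$.*

*Proof.* Condition (a) gives $k(y)<b$. The rise of $y$ is at least as large as its predecessor, so it cannot exceed $v$, by (b), and it cannot be less than $v$, by (c). No ledge exceeds $v$, since repeated use of (b) shows that all steps before such an entry would be short. ∎

**Theorem 1.** *For every $m\ge3$, the function $f$ satisfies the recurrence $(*)$.*

*Proof.* If $x_1\le x_2$, the rise is $x_2$ and there are no ledges, so $f(x)=x_2$. Suppose then that $k=k(x)\ge2$, and let $v=f(x)$. Choose $b$ so that $v=x_{b+1}$ is either the rise ($b=k$) or a ledge ($2\le b<k$). Steps and ledges will refer to $x$ unless we say otherwise. Two facts can be read from the definition of $f$:

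(1) *If step $i$ is short, or if $i=k$, then $y_i=x_{i+1}$.*

(2) *If step $i$ is long, then $y_i\le v$. If also $b=k$ or $i\le b-2$, then $y_i=v$, except that $y_1=x_1-1$ when $k=m$.*

Fact (1) holds because $x_i-1\le x_{i+1}$. For (2), the exceptional case is $i=1$ and $k=m$; there $x^{(1)}$ is strictly decreasing, and $y_1=x_1-1<v$. In every other case $x^{(i)}$ begins with

$$x_i-1>x_{i+1}>\cdots>x_k\le x_{k+1},$$

so it has the same rise as $x$. Its steps are steps $i,\ldots,k-1$ of $x$, except that the first may have become short. Hence all its ledges are ledges of $x$, and it retains every ledge of $x$ from position $i+3$ onward. This proves (2).

Now we check the three conditions of Lemma 1.

(a) We have $y_b=v$ by (1). If step $b-1$ is long, then $y_{b-1}\le v$ by (2). If it is short, then $x_{b+1}$ is not a ledge, so $b=k$ and $y_{b-1}=x_k\le v$.

(b) Let $1<i\le b$ and $y_i>v$. Then $i<b$, and step $i$ is short by (2), so $y_i=x_{i+1}$. This entry exceeds $f(x)$, so it is not a ledge. Thus step $i-1$ is short too, and $y_{i-1}=x_i=y_i+1$.

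(c) Let $1<i\le b$ and $y_{i-1},y_i<v$. Again $i<b$, so $i-1\le b-2$, and (1) and (2) leave only the possibility $y_{i-1}=x_{i-1}-1$. Therefore $x_i\le y_{i-1}<v$. A ledge $x_{b+1}$ would be smaller than $x_i$, so we must have $b=k$. Now step $i$ is short by (2), and $y_i=x_{i+1}<x_i\le y_{i-1}$.

Lemma 1 gives $f(y)=v=f(x)$. ∎

Facts (1) and (2) have counterparts in [2] and [3]. The idea of asking where the rise of $y$ can land appears in Knuth's treatment of strictly decreasing $x$. The new ingredient is Lemma 1, which lets that idea handle every $x$ at once.

**3. Call-by-need.** Full expansion of $(*)$ need not terminate. Bailey, Caldwell, and Cowles found that $t(3,2,1,5)$ calls $t(2,1,5,4)$, which calls $t(3,2,1,5)$ again (see [2]). Under call-by-need, a call evaluates only its first two arguments. It then either returns the second or passes to the **else** branch, leaving the new arguments unevaluated.

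Knuth asserted that this process always terminates, and suggested induction on $k$. Ishiu and Kikuchi [2, §1] gave a separate proof, remarking that it could be merged with their proof of the closed form. Here the inequality $k(y)<k(x)$, obtained along the way in Section 2, does the work.

**Corollary.** *Call-by-need evaluation of $t(x)$ always terminates, with value $f(x)$. Consequently $f$ is the only total function that satisfies $(*)$.*

*Proof.* Say that a call $t(E_1,\ldots,E_m)$ *represents* $x$ if the expression $E_j$ evaluates to $x_j$ for all $j\le\min(k(x)+1,m)$. The other expressions are allowed to diverge. We show that such a call evaluates to $f(x)$, by induction on $k=k(x)$ and, for fixed $k\ge2$, on the positive integer $x_1-x_2$. The case $k=1$ is immediate.

Let $k\ge2$ and $1\le i\le k$. We have $k(x^{(i)})\le k-i+1$, so the $i$th inner call represents $x^{(i)}$: the entries required come from $x_i,\ldots,x_{k+1}$ if $k<m$, and all entries are available if $k=m$. In passing from $x$ to $x^{(i)}$, either $k$ decreases, or $i=1$ and $k$ stays the same while $x_1-x_2$ decreases. Hence the $i$th inner call evaluates to $y_i$. Since $k(y)<b\le k$, the outer call represents $y$, and by induction it evaluates to $f(y)=f(x)$.

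Finally, let $u$ be any total solution of $(*)$. If $t$ is interpreted as $u$, every step of this finite evaluation replaces an expression by an equal one. So $u(x)=f(x)$. ∎

In particular, Theorem 1 is the only possible correction of the formula in [3]. The argument says nothing about the inner calls that are never needed, and it leaves the following question unanswered.

**Open Problem.** For $m\ge4$, describe the tuples $x$ for which the full expansion of $(*)$ terminates. ∎
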